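# Line filtering in any dimension: Order $2k+1$ from a single segment

Claude

*Autonomous unpublished manuscript*

## Abstract

Smoothness-Increasing Accuracy-Conserving (SIAC) line filters post-process a multi-dimensional Discontinuous Galerkin (DG) solution of degree $k$ using only its values on a short segment. Docampo Sánchez, Ryan, Mirzargar and Kirby stated an $L^2$ estimate of order $2k+1$ for uniform rectangular meshes in the plane, with the segment parallel to the element diagonal. In this paper we construct line filters of order $2k+1$ for linear symmetric hyperbolic systems in any dimension and on every translation-invariant mesh. The segment has length $O(h)$, and its direction is arbitrary outside finitely many hyperplanes. The filtered solution is $C^\infty$, and the estimate holds in the maximum norm for any prescribed number of derivatives. The kernel depends periodically on position.

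We also study when a convolution suffices. For tensor-product elements on uniform Cartesian meshes it does, in every direction not parallel to a face. For elements of total degree $k$ the earlier estimate is false: a bounded convolution kernel of length $H$ leaves an error of at least $ch^{k+3}/H^2$, and this bound is sharp.

## 1 Introduction

This paper shows how to recover the full superconvergence of a multi-dimensional DG solution from its values on one segment. SIAC post-processing goes back to Bramble and Schatz [1]. Cockburn, Luskin, Shu and Süli [3] proved that it gives order $2k+1$ for DG approximations of linear hyperbolic problems on translation-invariant meshes. Structured triangles were studied in [11] and nonuniform meshes in [9]. All these filters integrate over a $d$-dimensional region, which is expensive in applications such as flow visualization.

Walfisch, Ryan, Kirby and Haimes [15] therefore filtered along streamlines. Docampo Sánchez, Ryan, Mirzargar and Kirby [4] developed this idea into the SIAC line filter. Their main theorem asserts order $2k+1$ in $L^2$ for $d=2$, a uniform rectangular mesh and the diagonal direction. Line filters have since been used in multiresolution analysis [12] and radiative transfer [5]. To our knowledge, the theorem of [4] has remained the best available DG error estimate for them.

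We prove three results.

1. **General meshes (Theorem 3.2).** On every translation-invariant mesh in $\mathbb R^d$, including triangular and tetrahedral ones, a position-dependent line filter of length $O(h)$ has error $O(h^{2k+1})$ in $C^s$, for any prescribed $s$. This includes derivatives across the line. In the plane, only finitely many directions are excluded.
2. **Tensor-product elements (Theorem 3.1).** For $\mathbb Q^k$ elements on uniform Cartesian meshes, an explicit spline convolution has order $2k+1$ in the maximum norm, in every dimension and every direction not parallel to a face. The kernel of [4] is a special case. On arbitrary Cartesian meshes, longer kernels give every order below $2k+1$.
3. **Limits (Theorem 4.1 and Proposition 4.1).** For $\mathbb P^k$ elements of total degree $k$ on squares, no bounded convolution kernel of length $O(h)$ improves on order $k+1$. For some directions, no rule of any kind does.

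The second result is not covered by the argument of [4] even in the plane, because that argument has a gap (Remark 2.1).

Several tools come from earlier work. Splitting an error by coordinate directions is familiar from the combination technique [6] and from the correction functions of [2]. Our position-dependent kernel is a moving least-squares kernel in the sense of [8]; position dependence was used in [14] to treat boundaries. Recovery of derivatives by full-dimensional averaging is due to Thomée [13]. Section 4 uses Fourier analysis as in [7] and a cell problem like the one behind the projection of [10].

Section 2 reviews the scheme and the line filter. Section 3 contains the constructions and error estimates, and Section 4 the lower bounds. Section 5 comments on computation, and Section 6 concludes.

## 2 Background

Let $\Omega=\mathbb R^d/\mathbb Z^d$, with $d\ge2$, and let $k\ge1$. We write $\|\cdot\|_s$ for the norm of $H^s(\Omega)$, $s\in\mathbb Z$, and set $E_\xi(x)=e^{2\pi \mathrm i\xi\cdot x}$ and $\langle\xi\rangle=1+|\xi|$. A hat denotes a Fourier coefficient or transform. Constants may depend on $d$, $k$, the final time, the equation and the mesh pattern, but never on $h$.

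### 2.1 The DG Scheme and its Error Estimates

Consider

$$u_t+\sum_{j=1}^dA_j\partial_ju+A_0u=0\quad\text{in }\Omega\times[0,T],\qquad u(0)=u_0\in C^\infty(\Omega).\tag{1}$$

The matrices are real and constant, and $A_1,\dots,A_d$ are symmetric. We use two kinds of mesh.

- A *translation-invariant mesh* is $h\mathcal T$ with $1/h\in\mathbb N$. The pattern $\mathcal T$ is a fixed partition of $\mathbb R^d$ into the integer translates of convex polytopes $\tau_1,\dots,\tau_J$. The space $V_h$ consists of the piecewise $\mathbb P^k$ functions or of the piecewise $\mathbb Q^k$ functions.
- A *Cartesian mesh* is a product of one-dimensional partitions, and $h$ is the length of the longest interval. It is *uniform* if the $j$th partition has constant spacing $h_j$. Here $V_h$ is the piecewise $\mathbb Q^k$ space unless stated otherwise.

On a Cartesian mesh we also discretize one variable at a time. The space $V_h^{(j)}$ consists of the functions that are piecewise polynomials of degree at most $k$ in $x_j$ and smooth in the other variables. Its elements are slabs.

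On a face $F$ with normal $\mathbf n$ pointing from the $-$ side to the $+$ side, put $[w]=w^--w^+$, $\{w\}=(w^-+w^+)/2$ and $A_{\mathbf n}=\sum_j\mathbf n_jA_j$. The upwind form is

$$B(w,\phi)=-\sum_{\tau,j}\int_\tau A_jw\cdot\partial_j\phi+\sum_F\int_F\Big(A_{\mathbf n}\{w\}+\tfrac12|A_{\mathbf n}|[w]\Big)\cdot[\phi]+(A_0w,\phi).$$

Let $V$ be one of the spaces above and $\Pi_V$ the $L^2$ projection onto it. The DG solution $u_V(t)\in V$ satisfies

$$(\partial_tu_V,\phi)+B(u_V,\phi)=0\quad(\phi\in V),\qquad u_V(0)=\Pi_Vu_0.$$

We write $u_h,\Pi$ when $V=V_h$, and $u^{(j)},\Pi_j$ when $V=V_h^{(j)}$. The latter problem decouples into finite systems of ODEs by Fourier expansion in the undiscretized variables.

Let $|\phi|_F^2=\sum_F\int_F|A_{\mathbf n}|[\phi]\cdot[\phi]$. Then $B(\phi,\phi)=\frac12|\phi|_F^2+(A_0\phi,\phi)$. Suppose that $\zeta(t)\in V$ satisfies $|(\zeta_t,\phi)+B(\zeta,\phi)|\le\varepsilon|\phi|_F$ for all $\phi\in V$. Taking $\phi=\zeta$ and using Gronwall's inequality gives

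$$\sup_{t\le T}\|\zeta\|_0^2+\int_0^T|\zeta|_F^2\,dt\le C\big(\|\zeta(0)\|_0^2+\varepsilon^2\big).\tag{2}$$

The next result is essentially that of [3]. We include the proof because we also need it for $V_h^{(j)}$.

**Theorem 2.1.** *Let $V$ be $V_h$ on a translation-invariant mesh, or $V_h^{(j)}$ on any Cartesian mesh. Then, at all times in $[0,T]$,*

$$\|u-u_V\|_0\le Ch^{k+1/2}\|u_0\|_{k+1},\qquad \|u-u_V\|_{-(k+1)}\le Ch^{2k+1}\|u_0\|_{k+1}.$$

*Proof.* Write $\eta_w=w-\Pi_Vw$. The space $V$ is closed under elementwise differentiation. Hence, for $\phi\in V$, the volume terms vanish in $B(\eta_w,\phi)$ and, after integration by parts, in $B(\phi,\eta_w)$. Standard approximation and trace estimates give

$$|B(\eta_w,\phi)|+|B(\phi,\eta_w)|\le Ch^{k+1/2}\|w\|_{k+1}|\phi|_F\tag{3}$$

and $|B(\eta_w,\eta_z)|\le Ch^{2k+1}\|w\|_{k+1}\|z\|_{k+1}$. Thus (2) applies to $\zeta=\Pi_Vu-u_V$ with $\varepsilon=Ch^{k+1/2}\|u_0\|_{k+1}$, which proves the first estimate.

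For the second, let $z$ solve $z_t+\sum A_j\partial_jz-A_0^{\mathsf T}z=0$, with smooth final data of unit $H^{k+1}$ norm. For $e=u-u_V$ we have $(e,z_t)=B(e,z)$. Galerkin orthogonality gives

$$\frac d{dt}(e,z)=(\eta_{u_t},\eta_z)+B(\eta_u,\eta_z)+B(\zeta,\eta_z).$$

Here $\|\eta_{u_t}\|_0\le Ch^k\|u_0\|_{k+1}$, and $(e,z)=(\eta_u,\eta_z)$ at $t=0$. Integrate in time and use (2) and (3). □

On a translation-invariant mesh, let $\partial_{h,j}w=(w(\cdot+h\mathbf e_j)-w)/h$ and $\partial_h^\alpha=\prod_j\partial_{h,j}^{\alpha_j}$. Since $\partial_h^\alpha u_h$ is the DG solution with data $\partial_h^\alpha u_0$,

$$\|\partial_h^\alpha u_h\|_0\le C\|u_0\|_{|\alpha|},\qquad\|\partial_h^\alpha(u-u_h)\|_{-(k+1)}\le Ch^{2k+1}\|u_0\|_{k+1+|\alpha|}.\tag{4}$$

### 2.2 SIAC Line Filters

Filters are applied at time $T$. For a unit vector $v$ and a kernel $K\in L^1(\mathbb R)$, define

$$(K\star_vw)(x)=\int K(t)\,w(x-tv)\,dt,\qquad\text{so that}\qquad K\star_vE_\xi=\hat K(v\cdot\xi)E_\xi.$$

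We write $K_H=H^{-1}K(\cdot/H)$. The central B-spline $\psi$ of order $k+1$ has transform $\operatorname{sinc}^{k+1}$, where $\operatorname{sinc}\lambda=\sin(\pi\lambda)/(\pi\lambda)$. A *smooth kernel of order $r$* is a function $K\in C_c^\infty(-1,1)$ whose convolution reproduces polynomials of degree less than $r$.

The SIAC kernel is $K=\sum_{\gamma=-k}^kc_\gamma\psi(\cdot-\gamma)$, with coefficients chosen to reproduce polynomials of degree $2k$. Theorem 3.1 of [4] asserts that $K_H\star_vu_h$ has $L^2$ error $O(h^{2k+1})$ when $d=2$ and $Hv=(h_1,h_2)$.

**Remark 2.1.** The proof in [4] converts every partial derivative of the line kernel into divided differences. As a convolution kernel in the plane, however, the line kernel is a measure carried by a segment. Only its derivatives along that segment can be converted. Indeed, Fourier modes with $v\cdot\xi=0$ pass through the filter unchanged, however large $\xi$ is. We show that the assertion is true if the degree $k$ is counted in each variable, and false if it is the total degree.

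## 3 Line Filters of Order $2k+1$

We first treat tensor-product elements, where the modes that escape the filter turn out to be small. We then construct a kernel that needs no such structure.

### 3.1 Convolution kernels for tensor-product elements

**Definition 3.1** (*Spline line kernel*). Let the Cartesian mesh be uniform, and let all components of $v$ be nonzero. Choose $q\le d$ lengths $H_1,\dots,H_q$ such that, for every $j$, one of the numbers $H_lv_j/h_j$ is a nonzero integer. Put

$$H=\max_lH_l,\qquad\Psi=\psi_{H_1}*\dots*\psi_{H_q},\qquad K^v=\sum_{\gamma=-k}^kc_\gamma\Psi(\cdot-\gamma H),$$

with the $c_\gamma$ chosen so that $K^v$ reproduces polynomials of degree $2k$.

The choice $H_j=h_j/|v_j|$ is always possible. The choice $q=1$, $H_1v=(h_1,\dots,h_d)$ gives the kernel of [4].

On $\mathbb P^{2k}$, convolution with $\Psi$ has a bounded triangular matrix with unit diagonal in the basis $(t/H)^i$. Evaluations at the $2k+1$ points $\gamma H$ form a basis of the dual space. Hence the $c_\gamma$ exist, are unique and are uniformly bounded. By uniqueness $K^v$ is even, so

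$$\|K^v\|_{L^1}\le C,\qquad|1-\hat K^v(\lambda)|\le C|H\lambda|^{2k+2},\qquad|\hat K^v(\lambda)|\le C\min_l|\operatorname{sinc}(H_l\lambda)|^{k+1}.\tag{5}$$

**Lemma 3.1** (*Error splitting*). *On any Cartesian mesh, let $e_j=u^{(j)}-u$. Then*

$$\Big\|u_h-u-\sum_je_j\Big\|_0\le Ch^{2k+1}\|u_0\|_{2k+2}.$$

*If the mesh is uniform and $u_0=bE_\xi$ with a constant unit vector $b$, the same bound holds in $L^\infty$.*

*Proof.* For $l\ne j$, the derivative $\partial_l$ commutes with the $j$th scheme. Theorem 2.1 therefore gives

$$\|\partial_l^{k+1}e_j\|_0\le Ch^{k+1/2}\|u_0\|_{2k+2}.\tag{6}$$

Let $\Lambda_l$ be the one-dimensional upwind DG operator for $A_l\partial_l$, acting in $x_l$. Set $\mathcal R_l=\Lambda_l\Pi_l-\Pi_lA_l\partial_l$. In one dimension, (3) holds with the $H^{k+1}$ seminorm. Integrating it over the other variables yields

$$|(\mathcal R_lf,\phi)|\le Ch^{k+1/2}\|\partial_l^{k+1}f\|_0|\phi|_F\qquad(\phi\in V_h).\tag{7}$$

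The full scheme is $\mathcal Lu_h=0$, where $\mathcal L=\partial_t+\sum_l\Lambda_l+A_0$. We have $\Pi=\Pi_1\cdots\Pi_d$, and $\Pi_j$ commutes with $\Lambda_l$ for $j\ne l$. Hence

$$\mathcal L\Pi u=\sum_l\Pi\mathcal R_lu,\qquad\mathcal L\Pi u^{(j)}=\sum_{l\ne j}\Pi\mathcal R_lu^{(j)}.$$

For $w=u+\sum_je_j$ it follows that

$$\mathcal L\Pi w=\sum_j\sum_{l\ne j}\Pi\mathcal R_le_j,\qquad\Pi w(0)=u_h(0).$$

By (2), (6) and (7), the function $u_h-\Pi w$ satisfies the required bound. Moreover, since $\Pi_lu^{(l)}=u^{(l)}$,

$$w-\Pi w=\sum_l\Pi_1\cdots\Pi_{l-1}\sum_{j\ne l}(I-\Pi_l)e_j.\tag{8}$$

By (6), this has norm at most $Ch^{2k+3/2}\|u_0\|_{2k+2}$.

Now let the mesh be uniform and $u_0=bE_\xi$. Translation by one element multiplies every function above by a constant of modulus one. Norm equivalence on one element gives $\|f\|_{L^\infty}\le C\|f\|_0$ for $f=u_h-\Pi w$. The same holds for $f=u^{(j)}-\Pi_ju$, which is a piecewise polynomial in $x_j$ times $\prod_{l\ne j}e^{2\pi\mathrm i\xi_lx_l}$. Consequently

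$$\|e_j\|_{L^\infty}\le Ch^{k+1/2}\langle\xi\rangle^{k+1},\qquad\|(I-\Pi_l)e_j\|_{L^\infty}\le C(h|\xi|)^{k+1}\|e_j\|_{L^\infty}\quad(l\ne j).$$

The projections are bounded in $L^\infty$, so (8) completes the proof. □

**Theorem 3.1.** *Let $u_h$ be the $\mathbb Q^k$ solution of (1) on a Cartesian mesh, and let all components of $v$ be nonzero.*

*(i) If the mesh is uniform, then, with $C$ independent of $v$ and of the $H_l$,*

$$\|u-K^v\star_vu_h\|_0\le C(h^{2k+1}+H^{2k+2})\|u_0\|_{2k+2},$$

$$\|u-K^v\star_vu_h\|_{L^\infty}\le C(h^{2k+1}+H^{2k+2})\|u_0\|_{2k+2+d}.$$

*(ii) On an arbitrary Cartesian mesh, let $K$ be a smooth kernel of order $r$ and let $0<H\le1$. Then*

$$\|u-K_H\star_vu_h\|_0\le C(u_0,K,v)\,\big(H^r+h^{2k+1}H^{-k-1}\big).$$

*The choice $H=h^{(2k+1)/(r+k+1)}$ gives order $(2k+1)r/(r+k+1)$, which tends to $2k+1$ as $r\to\infty$.*

*Proof.* (i) First let $u_0=bE_\xi$ with $|b|=1$. Then $e_j=E_\xi\,g(x_j/h_j)$ for a 1-periodic function $g$. Theorem 2.1 gives

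$$|\hat g(0)|\le Ch^{2k+1}\langle\xi\rangle^{2k+2},\qquad\|g\|_{L^2(0,1)}\le Ch^{k+1/2}\langle\xi\rangle^{k+1}.$$

Choose $l$ such that $p=H_lv_j/h_j$ is a nonzero integer, and put $\sigma=H_l\,v\cdot\xi$. By (5), the filter multiplies $\hat g(m)$ by a number of modulus at most $C|\operatorname{sinc}(\sigma+mp)|^{k+1}$. Also

$$\sum_{m\ne0}\operatorname{sinc}^2(\sigma+m)=1-\operatorname{sinc}^2\sigma\le C\sigma^2.$$

The Cauchy–Schwarz inequality therefore gives

$$\|K^v\star_ve_j\|_{L^\infty}\le C\big(h^{2k+1}+H^{k+1}h^{k+1/2}\big)\langle\xi\rangle^{2k+2}.$$

We bound $u-K^v\star_vu$ by (5), and the filtered remainder by Lemma 3.1. This yields

$$\|u-K^v\star_vu_h\|_{L^\infty}\le C(h^{2k+1}+H^{2k+2})\langle\xi\rangle^{2k+2}.$$

Summation over the Fourier series of $u_0$ proves the maximum-norm estimate.

The modes with $-1/2<h_j\xi_j\le1/2$ for all $j$ produce mutually orthogonal errors. The rest of $u_0$ has $L^2$ norm at most $Ch^{2k+2}\|u_0\|_{2k+2}$ and is handled by stability. This proves the $L^2$ estimate.

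(ii) For $u_0=bE_\xi$, the frequencies of $e_j$ are $\xi'=\xi+\nu\mathbf e_j$ with $\nu\in\mathbb Z$. Since $|\nu v_j|\le|v\cdot\xi'|+|\xi|$,

$$\langle\xi'\rangle\le C\langle\xi\rangle H^{-1}(1+H|v\cdot\xi'|).$$

The bound $|\hat K(\lambda)|\le C(1+|\lambda|)^{-k-1}$ now gives

$$\|K_H\star_ve_j\|_0\le CH^{-k-1}\langle\xi\rangle^{k+1}\|e_j\|_{-(k+1)}\le CH^{-k-1}h^{2k+1}\langle\xi\rangle^{2k+2}.$$

Sum over $\xi$, and use Lemma 3.1 and $\|u-K_H\star_vu\|_0\le CH^r\|u_0\|_r$. □

### 3.2 Periodic kernels for general meshes

Fix a pattern $\mathcal T$ and integers $N\ge1$ and $0\le s\le N$. Constants in this subsection may depend on $N$. Let $\kappa$ be the largest total degree in the local space, so that $\kappa=k$ or $\kappa=dk$.

The idea is that a segment crossing many periods meets each element of the pattern in many different relative positions. With suitable weights it can therefore compute averages over the whole $d$-dimensional period.

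Let $W$ be the finite-dimensional space of $\mathbb Z^d$-periodic functions that are polynomials of degree less than $\kappa+N$ on each element of $\mathcal T$. Fix a smooth periodic weight $\omega\ge0$ that vanishes near all faces and is not identically zero on any element. Choose

- a real basis $(\chi_a)$ of $W$, orthonormal for $\int_{[0,1]^d}\omega\chi\chi'$;
- a real basis $(p_i)$ of $\mathbb P^{N-1}$, orthonormal in $L^2(-1,1)$.

**Definition 3.2** (*Periodic line kernel*). For a unit vector $v$ and $L\ge1$, form the Gram matrix

$$G_{ia,lb}(y)=\int_{-1}^1p_i(t)p_l(t)\,(\omega\chi_a\chi_b)(y+Ltv)\,dt.$$

If $G(y)$ is invertible for every $y$, let $c(y)$ solve $G(y)c(y)=\big(p_l(0)\hat\chi_b(0)\big)_{l,b}$ and set

$$\mathcal K(y,t)=\sum_{i,a}c_{ia}(y)\,p_i(t)\,(\omega\chi_a)(y+Ltv).$$

The filter acts componentwise by

$$(\mathcal K_hw)(x)=\int_{-1}^1\mathcal K(x/h,t)\,w(x+Lhtv)\,dt.$$

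It uses one segment of length $2Lh$. Its kernel depends neither on $h$ nor on the equation. By construction,

$$\int_{-1}^1\mathcal K(y,t)\,p(t)\,\chi(y+Ltv)\,dt=p(0)\hat\chi(0)\qquad(p\in\mathbb P^{N-1},\ \chi\in W).\tag{9}$$

**Lemma 3.2.** *There are $R,L_0\ge1$ with the following property. Put*

$$\delta(v)=\min\{|m\cdot v|:\ m\in\mathbb Z^d,\ 0<|m|\le R\}.$$

*If $L\delta(v)\ge L_0$, then $G(y)$ is invertible for all $y$, and $\mathcal K_h$ maps $V_h$ into $C^\infty(\Omega)$. Moreover, for bounded $\varphi$ and periodic, elementwise smooth $f$,*

$$\Big\|\int_{-1}^1\mathcal K(\cdot,t)\varphi(t)f(\cdot+Ltv)\,dt\Big\|_{C^s}\le C\|\varphi\|_{L^\infty}\max_j\|f\|_{C^s(\tau_j)},\tag{10}$$

*with $C$ independent of $v$ and $L$.*

*Proof.* The matrix $\Phi=(\omega\chi_a\chi_b)$ is smooth and periodic, and its mean is $I$. Let $S(\lambda)=\big(\int_{-1}^1p_ip_le^{2\pi\mathrm i\lambda t}dt\big)$. Orthonormality and one integration by parts give $\|S(\lambda)\|\le\min\{1,C_N/|\lambda|\}$. Expanding $\Phi$ in its Fourier series,

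$$G(y)=I+\sum_{m\ne0}E_m(y)\,S(Lm\cdot v)\otimes\hat\Phi(m).\tag{11}$$

Choose $R$ such that $\sum_{|m|>R}\|\hat\Phi(m)\|\le1/4$, and choose $L_0\ge4C_N\sum_m\|\hat\Phi(m)\|$. Then $L\delta(v)\ge L_0$ implies $\|G(y)-I\|\le1/2$.

The derivatives of $G$ are bounded in terms of those of $\Phi$, independently of $v$ and $L$. Hence $c$ is smooth, and its derivatives are uniformly bounded. Finally, $\omega\chi_af$ is globally smooth because $\omega$ vanishes near the faces. Differentiation under the integral proves (10) and the smoothness of $\mathcal K_hw$. □

The next lemma is a line-filter counterpart of the Bramble–Schatz estimate. It does not involve the differential equation.

**Lemma 3.3.** *Let $L\delta(v)\ge L_0$, and fix an integer $\ell\ge0$. For every smooth $f$ and every $w\in V_h$,*

$$\|f-\mathcal K_hw\|_{C^s}\le C\Big(h^{N-s}\|f\|_{N+d}+L^Nh^{N-s}\!\!\sum_{|\alpha|\le N+d}\!\!\|\partial_h^\alpha w\|_0+\!\!\sum_{|\alpha|\le s+\ell+d}\!\!\|\partial_h^\alpha(f-w)\|_{-\ell}\Big).$$

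*Proof.* Let $Z=\{\xi\in\mathbb Z^d:-1/2<h\xi_j\le1/2\text{ for all }j\}$. Decompose $w=\sum_{\xi\in Z}w_\xi$ orthogonally, where $w_\xi$ contains the frequencies in $\xi+h^{-1}\mathbb Z^d$. Each $w_\xi$ is a linear combination of mesh translates of $w$, so it lies in the complexification of $V_h$.

On the frequencies in $\xi+h^{-1}\mathbb Z^d$, the operator $\partial_{h,j}$ is multiplication by a number of modulus $2|\sin\pi h\xi_j|/h\ge4|\xi_j|$. By the Cauchy–Schwarz inequality,

$$\sum_{\xi\in Z}|\xi|^N\|w_\xi\|_0\le C\sum_{|\alpha|\le N+d}\|\partial_h^\alpha w\|_0,\tag{12}$$

$$\sum_{\xi\in Z}\langle\xi\rangle^s|\hat f(\xi)-\hat w(\xi)|\le C\sum_{|\alpha|\le s+\ell+d}\|\partial_h^\alpha(f-w)\|_{-\ell}.\tag{13}$$

Fix $\xi\in Z$ and write $w_\xi(x)=E_\xi(x)g(x/h)$. Then $g$ is periodic and $\hat g(0)=\hat w(\xi)$. On $\tau_j$ we have $g(y)=e^{-2\pi\mathrm ih\xi\cdot y}q_j(y)$, where $q_j(y)=w_\xi(hy)$ has degree at most $\kappa$ and $\|q_j\|_{L^2(\tau_j)}\le\|w_\xi\|_0$.

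On each $\tau_j$, replace the exponential by its Taylor polynomial of degree $N-1$, and extend the result periodically. This defines $\chi\in W$. Since $h|\xi|\le C$,

$$\|\chi\|_{C^s(\tau_j)}\le C\|w_\xi\|_0,\qquad\|g-\chi\|_{C^s(\tau_j)}\le C(h|\xi|)^N\|w_\xi\|_0.$$

With $y=x/h$ and $\beta=2\pi Lh\,v\cdot\xi$,

$$\mathcal K_hw_\xi(x)=E_\xi(x)\int_{-1}^1\mathcal K(y,t)\,e^{\mathrm i\beta t}g(y+Ltv)\,dt.$$

Let $p$ be the Taylor polynomial of $e^{\mathrm i\beta t}$ of degree $N-1$, so that $|e^{\mathrm i\beta t}-p|\le|\beta|^N$ on $[-1,1]$. Split

$$e^{\mathrm i\beta t}g=p\chi+(e^{\mathrm i\beta t}-p)\chi+e^{\mathrm i\beta t}(g-\chi).$$

By (9), the first term contributes $\hat\chi(0)$, which differs from $\hat w(\xi)$ by at most $C(h|\xi|)^N\|w_\xi\|_0$. The other two terms are bounded by (10). Each derivative in $x$ costs at most a factor $C/h$, so

$$\|\mathcal K_hw_\xi-\hat w(\xi)E_\xi\|_{C^s}\le CL^Nh^{N-s}|\xi|^N\|w_\xi\|_0.$$

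Sum over $Z$ and use (12), (13) and $\sum_{\xi\notin Z}\langle\xi\rangle^s|\hat f(\xi)|\le Ch^{N-s}\|f\|_{N+d}$. □

We can now state the main result.

**Theorem 3.2.** *Let $u_h$ be the $\mathbb P^k$ or $\mathbb Q^k$ solution of (1) on a translation-invariant mesh in any dimension. Given $s\ge0$, take $N=2k+2+s$, and let $R,L_0$ be as in Lemma 3.2. Let $v$ be any unit vector outside the finitely many hyperplanes $m^\perp$, where $m\in\mathbb Z^d$ and $0<|m|\le R$. Then, for every $L\ge L_0/\delta(v)$, the function $\mathcal K_hu_h$ is $C^\infty$ and*

$$\|u-\mathcal K_hu_h\|_{C^s(\Omega)}\le C\big(h^{2k+1}+L^Nh^{2k+2}\big)\|u_0\|_{N+d},$$

*with $C$ independent of $h$, $v$ and $L$. In particular, for fixed $v$, a segment of length $O(h)$ gives order $2k+1$.*

*Proof.* Apply Lemma 3.3 with $f=u$, $w=u_h$ and $\ell=k+1$, and use (4). □

**Remark 3.1** (*Explicit directions in the plane*). Suppose that $\omega>0$ on an open disc of diameter $\rho$ in each element. Then the theorem holds, for large $L$ and with constants depending on $v$, unless $v$ is parallel to a primitive integer vector $z$ with $|z|\le(\kappa+N)/\rho$.

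To see this, let $L\to\infty$ in (11). The matrix $G(y)$ converges uniformly to $I\otimes\Phi_v(y)$. For irrational slope, $\Phi_v=I$. For $v$ parallel to a primitive vector $z$, the matrix $\Phi_v(y)$ is the mean of $\Phi$ over the closed line through $y$. That line lifts to parallel lines with spacing $1/|z|$. If $|z|>(\kappa+N)/\rho$, at least $\kappa+N$ of them meet each disc, and no nonzero polynomial of degree less than $\kappa+N$ vanishes on all these chords. Thus $\Phi_v$ is positive definite, uniformly by compactness. The proofs above use the condition on $L$ only to bound $G^{-1}$.

**Remark 3.2** (*Streamlines*). For $s=0$ the proof is pointwise, so $v$ may vary with $x$. The segment may also be replaced by a curve $\gamma$ that is bounded in $C^N$, with $\gamma(0)=x$ and $\gamma'(0)=v$. Replacing $y+Ltv$ by $\gamma(Lht)/h$ changes $G$ by $O(L^2h)$. The Taylor remainder of $t\mapsto E_\xi(\gamma(Lht)-x)$ is still $O((Lh|\xi|)^N)$. Hence the estimate at $x$ holds once $L^2h$ is small. This gives order $2k+1$ for filtering along curves, the setting proposed in [15].

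## 4 Limits of Line Filtering

Theorem 3.2 uses a position-dependent kernel and excludes some directions. We show that neither feature can be removed in general.

### 4.1 Convolution kernels and total degree

Consider $\mathbb P^k$ elements on squares of side $h$ for

$$u_t+a_1\partial_1u+a_2\partial_2u=0,\qquad a_1,a_2>0,\qquad T>0.\tag{14}$$

This includes the test equation of [4]. Let $Y=[0,1]^2$ and

$$b_0(q,\phi)=\sum_{j=1}^2a_j\int_Y\big(q|_{y_j=1}-q\big)\,\partial_j\bar\phi\,dy.$$

Call $\chi\in\mathbb P^{k+1}$ a *corrector* if $b_0(\chi,\phi)=0$ for all $\phi\in\mathbb P^k$.

**Lemma 4.1.** *Every homogeneous polynomial of degree $k+1$ is the leading part of a corrector, which is unique up to a constant. Let $\chi_\xi$ be the corrector with mean zero and leading part $-(2\pi\mathrm i\xi\cdot y)^{k+1}/(k+1)!$. For $u_0=E_\xi$ we have $u_h(x,T)=u(x,T)g_\xi(x/h)$ with $g_\xi$ periodic, and:*

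*(a) $\|g_\xi-1\|_{C^2(Y)}\le Ch^{k+1}\langle\xi\rangle^{k+2}$ if $h|\xi|\le1$;*

*(b) for fixed $\xi$, $g_\xi=\mathrm{const}+h^{k+1}\chi_\xi+O(h^{k+2})$ in $C^2(Y)$, where the constant may depend on $h$.*

The proof is given in the appendix. Put $\Delta(m)=\max(1,|m_1|)\max(1,|m_2|)$. Integration by parts in each variable gives

$$|\hat f(m)|\le C\|f\|_{C^2(Y)}/\Delta(m).\tag{15}$$

The correctors attain this rate of decay.

**Lemma 4.2.** *Let $\xi_l=(1,l)$ for $0\le l\le k+1$. There are $n_0\in\mathbb N$ and $c>0$ such that*

$$\max_l|\hat\chi_{\xi_l}(m)|\ge c/\Delta(m)\qquad\text{for all }m\in n_0\mathbb Z^2\setminus\{0\}.$$

*Proof.* The powers $(\xi_l\cdot y)^{k+1}$ span the homogeneous polynomials of degree $k+1$. Hence every corrector is a linear combination of $1$ and the $\chi_{\xi_l}$. It suffices to prove the bound for some fixed finite family of correctors.

Let $P_i$ be the Legendre polynomials on $[0,1]$, with $P_i(1)=1$. The function $\varrho=P_{k+1}-P_k$ vanishes at $1$ and is orthogonal to $\mathbb P^{k-1}$. Thus $\varrho(y_1)$ and $\varrho(y_2)$ are correctors. So is

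$$\chi^*(y)=\sum_{i=1}^kP_i(y_1)P_{k+1-i}(y_2)-\sum_{i=1}^{k-1}P_i(y_1)P_{k-i}(y_2),$$

because $\chi^*$, $\chi^*|_{y_1=1}=P_k(y_2)$ and $\chi^*|_{y_2=1}=P_k(y_1)$ are all orthogonal to $\mathbb P^{k-1}$ on $Y$.

For integers $\nu\ne0$,

$$\hat P_i(\nu)=\frac{1-(-1)^i+O(1/|\nu|)}{-2\pi\mathrm i\nu}.$$

Hence $|\hat\varrho(\nu)|\ge c/|\nu|$ for large $|\nu|$, which covers the case $m_1m_2=0$. If $m_1m_2\ne0$, then

$$-4\pi^2m_1m_2\,\hat\chi^*(m)=\mu_k+O(1/|m_1|+1/|m_2|).$$

Counting the terms with two odd indices gives $\mu_k=2(k+1)$ for odd $k$ and $\mu_k=-2k$ for even $k$. Since $\mu_k\ne0$, a sufficiently large $n_0$ works. □

**Theorem 4.1.** *Let $u_h$ be the $\mathbb P^k$ solution of (14).*

*(i) Let $u_0=\sum_{l=0}^{k+1}\cos2\pi(x_1+lx_2)$ and $M\ge1$. There are $c,h_0>0$ such that*

$$\|u-K\star_vu_h\|_0\ge c\,h^{k+3}/H^2$$

*for all $h\le h_0$, all $H\ge h$, all unit vectors $v$, and all kernels $K$ supported in $[-H,H]$ with $\|K\|_{L^1}\le M$.*

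*(ii) Let $v=(1,\sqrt2)/\sqrt3$, and let $K$ be a smooth kernel of order $r$. For every smooth $u_0$ and $h\le H\le1$,*

$$\|u-K_H\star_vu_h\|_0\le C(u_0,K)\big(h^{k+3}/H^2+H^r+h^{2k+1}\big).$$

*Proof.* (i) For small $h$, the frequencies $\pm\xi_l$ are distinct modulo $h^{-1}\mathbb Z^2$. Therefore

$$\hat u_h(\xi_l+m/h)=\hat u(\xi_l)\,\hat g_{\xi_l}(m),\qquad|\hat u(\xi_l)|=\tfrac12,$$

and $\hat u(\xi_l+m/h)=0$ for $m\ne0$. By Lemma 4.1(a), we may assume $|\hat g_{\xi_l}(0)|\le3/2$. If $|\hat K(v\cdot\xi_l)|\le1/2$ for some $l$, the error is at least $1/8$ and we are done. Assume the contrary for every $l$.

Let $Q=\lceil8\pi Mn_0H/h\rceil$. Dirichlet's approximation theorem gives $m'\in\mathbb Z^2\setminus\{0\}$ with $|m'|_\infty\le Q$ and $|v\cdot m'|\le1/Q$. Put $m=n_0m'$. Then $\Delta(m)\le C(H/h)^2$. Since $|\hat K'|\le2\pi MH$,

$$|\hat K(v\cdot(\xi_l+m/h))|\ge\tfrac14\qquad\text{for every }l.$$

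By Lemma 4.1(b), Lemma 4.2 and (15), for small $h$,

$$\|u-K\star_vu_h\|_0\ge\tfrac18\max_l|\hat g_{\xi_l}(m)|\ge\frac{ch^{k+1}-Ch^{k+2}}{\Delta(m)}\ge c'\,\frac{h^{k+3}}{H^2}.$$

(ii) It suffices to treat $u_0=E_\xi$ with a constant that grows polynomially in $\xi$. If $h|\xi|>1$, stability bounds the error by $C(h|\xi|)^{2k+1}$. Let $h|\xi|\le1$. By Theorem 2.1, the error at frequency $\xi$ is at most $C(H|\xi|)^r+Ch^{2k+1}\langle\xi\rangle^{2k+2}$.

For the other frequencies, put $L=H/h$. We have

$$|\hat K(Hv\cdot\xi+Lv\cdot m)|\le C\langle\xi\rangle^3(1+L|v\cdot m|)^{-3}.$$

By Lemma 4.1(a) and (15), it remains to show that

$$\sum_{m\ne0}\Delta(m)^{-2}(1+L|v\cdot m|)^{-6}\le CL^{-4}.$$

The terms with $|v\cdot m|\ge1/2$ contribute $O(L^{-6})$. In the other terms, $m_1$ and $m_2$ are nonzero and comparable in size, so $\Delta(m)\ge c|m|^2$.

Since $|m_1^2-2m_2^2|\ge1$, we have $|v\cdot m|\ge c/|m|$ for all $m\ne0$. On a shell $D\le|m|<2D$, the numbers $v\cdot m$ are therefore separated from each other and from zero by $c/D$. The shell contributes at most

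$$CD^{-4}\sum_{j\ge1}(1+cjL/D)^{-6}\le CD^{-4}\min\{(D/L)^6,\,D/L\}.$$

Summation over dyadic $D$ gives $CL^{-4}$. □

Taking $H=O(h)$ shows that the filter of [4] has order at most $k+1$ for total degree $k$. The norm in [4] is taken on an interior subdomain, but finitely many mesh translates of such a subdomain cover the torus. For $k\ge2$, no bounded family of convolution kernels with shrinking support attains order $2k+1$, even if the direction depends on $h$.

**Remark 4.1.** A simpler obstruction applies to $\mathbb P^k$ on every translation-invariant planar mesh. Let $v\perp m$ for a primitive integer vector $m$, and choose the data so that $u(T)=\sin2\pi m\cdot x$. Average over the closed lines with direction $v$. This is an $L^2$ contraction that fixes $u(T)$. It turns $K\star_vu_h$ into a piecewise polynomial of degree at most $k+1$ in $m\cdot x$, with $O(1/h)$ pieces. The error is therefore at least $ch^{k+2}$, whatever the kernel.

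### 4.2 Exceptional directions

In some directions the necessary information is absent from the segment, already at the initial time.

**Proposition 4.1.** *Let $u_h=\Pi u_0$ on cubes of side $h\le1/8$. Suppose that either*

*(a) the elements are $\mathbb P^k$ or $\mathbb Q^k$, and $H|v_d|\le h/4$; or*

*(b) $d=2$, the elements are $\mathbb P^k$ with $k$ odd, $v=(1,1)/\sqrt2$ and $H\le1/8$.*

*Then there are a point $x$ and data $u_0$, bounded in each $C^r$ uniformly in $h$, such that $u_h=0$ on $x+[-H,H]v$ while $|u_0(x)|\ge ch^{k+1}$. Hence no rule using only this segment, linear or not, has worst-case pointwise order above $k+1$.*

*Proof.* (a) Take $u_0=h^{k+1}P_{k+1}(x_d/h)$, multiplied by a fixed cutoff in $x_d$ that equals one on $[-1/4,1/4]$. Then $u_h=0$ in the layer $0<x_d<h$. Choose $x_d=hy_0$, where $1/4<y_0<3/4$ and $P_{k+1}(y_0)\ne0$. The segment stays in the layer.

(b) The products $P_iP_{k+1-i}$, $0\le i\le(k+1)/2$, are even about $1/2$. The lowest Legendre component of the $i$th product has degree exactly $k+1-2i$. They therefore form a basis of the even polynomials of degree at most $k+1$. Hence some combination

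$$p(y)=\sum_ic_iP_i(y_1)P_{k+1-i}(y_2)$$

equals $1$ on the diagonal.

On the square $(\nu,\nu)+Y$, the translate $p_\nu=p(\cdot-(\nu,\nu))$ is orthogonal to $\mathbb P^k$, and $p-p_\nu\in\mathbb P^k$. The projection of $p$ on that square is thus $p-p_\nu$, which vanishes on the diagonal. Take $u_0=h^{k+1}p(\cdot/h)$, multiplied by a fixed cutoff that equals one on $[-1/4,1/4]^2$, and take $x=(h/2,h/2)$.

In both cases the segment cannot distinguish $u_0$ from the zero function. □

Part (a) shows that the set of directions in Theorem 3.1 is exact. It also shows that the support must grow like $h/\min_j|v_j|$ as $v$ approaches a face. Part (b) shows that, for odd total degree, no change of kernel restores pointwise superconvergence along the diagonal.

## 5 A note on computation

The kernel $K^v$ is piecewise polynomial, so Gauss quadrature between its knots and the element faces evaluates the filter exactly. Its support has length at most $(2k+q(k+1))H$. For fixed dimension, direction and aspect ratio, the choice $H_j=h_j/|v_j|$ meets $O(k)$ elements, compared with $O(k^d)$ for the tensor-product filter.

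The periodic kernel requires one Gram system for each evaluation point in the reference period. Under the hypothesis of Lemma 3.2, its condition number is at most $3$. The resulting weights can be reused in every period, for every $h$ and for every equation. We have not optimized $R$ or $L_0$ and have run no numerical experiments, so we make no claim about the practical cost of this kernel.

## 6 Conclusions and Future Work

On every translation-invariant mesh, a segment of length $O(h)$ in any direction outside finitely many hyperplanes yields a smooth approximation of order $2k+1$, derivatives included. For tensor-product elements on uniform Cartesian meshes, a spline convolution already gives this order for the solution values. For total-degree elements on squares it cannot.

Some questions remain open here. On nonuniform Cartesian meshes we obtain every order below $2k+1$, with longer supports, but not the endpoint. Unstructured meshes are not covered. Lemma 3.3 applies to other equations whenever the divided-difference bounds (4) are available, but we have proved those bounds only for constant coefficients.

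## A Proof of Lemma 4.1

*The cell problem.* We have $b_0(1,\phi)=b_0(q,1)=0$. Hence $b_0$ defines an operator $M_0$ on the mean-zero polynomials in $\mathbb P^k$ by $(M_0q,\phi)_Y=b_0(q,\phi)$. Integration by parts gives

$$\operatorname{Re}b_0(q,q)=\frac12\sum_ja_j\int_0^1\big|q|_{y_j=1}-q|_{y_j=0}\big|^2.$$

Suppose that $M_0q=\lambda q$ with $\operatorname{Re}\lambda=0$. Then opposite traces of $q$ agree, and so $a\cdot\nabla q=\lambda q$. Since differentiation lowers the degree, this forces $a\cdot\nabla q=0$. Thus $q=f(a_2y_1-a_1y_2)$ for a polynomial $f$. Equality of opposite traces makes $f$ periodic, hence constant, and so $q=0$.

All eigenvalues of $M_0$ therefore have positive real part. This proves existence and uniqueness of the correctors, and it gives

$$\|e^{-tM_0}\|\le Ce^{-ct}.\tag{16}$$

*Reduction to one cell.* Put $\theta=2\pi h\xi$. By translation invariance,

$$u_h(h(\nu+y),t)=e^{\mathrm i\theta\cdot\nu-2\pi\mathrm i(a\cdot\xi)t}\,q(y,t)\qquad(\nu\in\mathbb Z^2,\ y\in Y),$$

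with $q(\cdot,t)\in\mathbb P^k$. Thus $g_\xi=e^{-\mathrm i\theta\cdot y}q(\cdot,T)$ on $Y$. The scheme becomes $h(q_t,\phi)_Y+b_\theta(q,\phi)=0$, where

$$b_\theta(q,\phi)=b_0(q,\phi)-\mathrm i(a\cdot\theta)(q,\phi)_Y+\sum_ja_j(1-e^{-\mathrm i\theta_j})\int_0^1q|_{y_j=1}\,\bar\phi|_{y_j=0}.$$

The initial value is the projection of $e^{\mathrm i\theta\cdot y}$ onto $\mathbb P^k$. The energy identity gives $\operatorname{Re}b_\theta(\phi,\phi)\ge0$, and consistency gives $b_\theta(e^{\mathrm i\theta\cdot y},\phi)=0$.

*The estimates.* Let $h|\xi|\le1$, and define

$$\tilde q=\sum_{j=0}^{k+1}\frac{(\mathrm i\theta\cdot y)^j}{j!}+h^{k+1}\chi_\xi.$$

The terms of degree $k+1$ cancel, so $\tilde q\in\mathbb P^k$. In $C^2(Y)$ we have

$$\tilde q=e^{\mathrm i\theta\cdot y}+h^{k+1}\chi_\xi+O(|\theta|^{k+2}),\qquad h^{k+1}\chi_\xi=O(|\theta|^{k+1}).$$

Since $b_\theta-b_0=O(|\theta|)$, the difference $r=q-\tilde q$ satisfies

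$$h(r_t,\phi)_Y+b_\theta(r,\phi)=O(|\theta|^{k+2})\|\phi\|,\qquad r(0)=O(|\theta|^{k+1}).$$

Taking $\phi=r$ gives $\|r(t)\|\le C(|\theta|^{k+1}+|\theta|^{k+2}/h)$ on $[0,T]$. All norms on $\mathbb P^k$ are equivalent, so this proves (a).

For fixed $\xi$ we now know that $r=O(h^{k+1})$. Its mean-zero part $r^\circ$ therefore satisfies $hr_t^\circ+M_0r^\circ=O(h^{k+2})$. By (16) and Duhamel's formula,

$$\|r^\circ(T)\|\le Ce^{-cT/h}h^{k+1}+Ch^{k+2}\le Ch^{k+2}.$$

Multiplying $q=\tilde q+r$ by $e^{-\mathrm i\theta\cdot y}=1+O(h)$ proves (b). □

## References

[1] J. H. Bramble and A. H. Schatz, Higher order local accuracy by averaging in the finite element method, *Math. Comp.* 31 (1977).

[2] W. Cao, C.-W. Shu, Y. Yang and Z. Zhang, Superconvergence of discontinuous Galerkin methods for two-dimensional hyperbolic equations, *SIAM J. Numer. Anal.* 53 (2015).

[3] B. Cockburn, M. Luskin, C.-W. Shu and E. Süli, Enhanced accuracy by post-processing for finite element methods for hyperbolic equations, *Math. Comp.* 72 (2003).

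[4] J. Docampo Sánchez, J. K. Ryan, M. Mirzargar and R. M. Kirby, Multi-dimensional filtering: Reducing the dimension through rotation, *SIAM J. Sci. Comput.* 39 (2017). Our discussion refers to the version arXiv:1610.02317.

[5] A. Galindo-Olarte, Z. Peng and J. K. Ryan, Superconvergence extraction of upwind discontinuous Galerkin method solving the radiative transfer equation, arXiv:2509.00296.

[6] M. Griebel, M. Schneider and C. Zenger, A combination technique for the solution of sparse grid problems, in *Iterative Methods in Linear Algebra*, North-Holland, 1992.

[7] W. Guo, X. Zhong and J.-M. Qiu, Superconvergence of discontinuous Galerkin and local discontinuous Galerkin methods: Eigen-structure analysis based on Fourier approach, *J. Comput. Phys.* 235 (2013).

[8] P. Lancaster and K. Šalkauskas, Surfaces generated by moving least squares methods, *Math. Comp.* 37 (1981).

[9] X. Li, J. K. Ryan, R. M. Kirby and K. Vuik, Smoothness-increasing accuracy-conserving (SIAC) filtering for discontinuous Galerkin solutions over nonuniform meshes: Superconvergence and optimal accuracy, *J. Sci. Comput.* (2019).

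[10] Y. Liu, C.-W. Shu and M. Zhang, Optimal error estimates of the semidiscrete discontinuous Galerkin methods for two dimensional hyperbolic equations on Cartesian meshes using $P^k$ elements, *ESAIM Math. Model. Numer. Anal.* 54 (2020).

[11] H. Mirzaee, L. Ji, J. K. Ryan and R. M. Kirby, Smoothness-increasing accuracy-conserving (SIAC) postprocessing for discontinuous Galerkin solutions over structured triangular meshes, *SIAM J. Numer. Anal.* 49 (2011).

[12] M. J. Picklo and J. K. Ryan, Enhanced multiresolution analysis for multidimensional data utilizing line filtering techniques, *SIAM J. Sci. Comput.* 44 (2022).

[13] V. Thomée, High order local approximations to derivatives in the finite element method, *Math. Comp.* 31 (1977).

[14] P. van Slingerland, J. K. Ryan and C. Vuik, Position-dependent smoothness-increasing accuracy-conserving (SIAC) filtering for improving discontinuous Galerkin solutions, *SIAM J. Sci. Comput.* 33 (2011).

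[15] D. Walfisch, J. K. Ryan, R. M. Kirby and R. Haimes, One-sided smoothness-increasing accuracy-conserving filtering for enhanced streamline integration through discontinuous fields, *J. Sci. Comput.* 38 (2009).
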